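\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\KBS}{\mathrm{K}_{\mathrm{BS}}}
\newcommand{\win}{\omega_{\mathrm{in}}}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
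\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathfrak{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Yudovich's Theorem around the Power-Law Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local existence and uniqueness for the unforced Euler equations in $\R^2$ with compactly supported initial vorticity of the form $\beta|x|^{-\alpha}+g(x)$, where $0<\alpha<1$. The function $g$ is bounded, $m$-fold symmetric with $m\geq4$, and H\"older continuous of order larger than $\alpha$ at the single point $x=0$. It may be large, discontinuous and of either sign. The solution keeps its power-law singularity and is unique among all distributional solutions with vorticity in $\rL^\infty_t(\rL^1\cap\rL^2)$, whether symmetric or not. It is also H\"older stable under compactly supported $\rL^p$ perturbations without symmetry, and it is the inviscid limit of the Navier--Stokes solutions. For singularities of this strength, uniqueness was previously known for stationary radial vortices.
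\end{abstract}

\section{Introduction}

We study the initial value problem for the vorticity of a planar ideal fluid on which no force acts:
\begin{equation}\label{EULER}
\left\{\begin{aligned}
\partial_t\omega+u\cdot\nabla\omega&=0,\\
u&=\KBS*\omega,\\
\omega(0,\cdot)&=\win .
\end{aligned}\right.
\end{equation}
The kernel is $\KBS(x)=x^\perp/(2\pi|x|^2)$, with $x^\perp=(-x_2,x_1)$. Throughout the article, a \emph{solution on $[0,T]$} is a function $\omega\in\rL^\infty(0,T;\rL^1\cap\rL^2(\R^2))$ such that
\[
\int_0^T\!\!\int_{\R^2}\omega\,(\partial_t\phi+u\cdot\nabla\phi)\,dx\,dt+\int_{\R^2}\win\,\phi(0,\cdot)\,dx=0
\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\R^2).
\]
No symmetry, renormalization property or energy inequality is part of this definition.

\subsection{Well-posedness of the Euler Equations}

The basic uniqueness result goes back to Yudovich \cite{Y1}.

\begin{thm*}
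Every $\win\in\rL^1\cap\rL^\infty$ gives rise to exactly one solution of \eqref{EULER} with bounded vorticity.
\end{thm*}

Its proof uses that the velocity is almost Lipschitz. The same principle covers certain unbounded vorticities \cite{Y2,V0}, and Drivas, Elgindi and La \cite{DEL} showed that doubly logarithmic vortices propagate on a bounded background. These results admit only singularities of logarithmic type.

For vorticity in $\rL^p$ with $p<\infty$ the picture is different. Vishik \cite{V} proved non-uniqueness in the presence of a force, see also \cite{A}. The force was recently removed by Choi \cite{Ch}, by Coiculescu \cite{Co}, and by Hou, Qin, Song and Zhang \cite{HQSZ}. In \cite{Ch,Co} the datum even lies in every $\rL^p$ with $p<\infty$. Thus no finite integrability exponent guarantees uniqueness. If uniqueness holds for a strongly singular datum, the reason has to be found in the shape of the singularity.

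\subsection{The Power-Law Vortex and Functional-analytic Set-up}

The model singularity in $\rL^p$ is the power-law vortex
\[
\overline\omega(x)=\beta(2-\alpha)|x|^{-\alpha},\qquad \beta\neq0,
\]
whose velocity is $\beta|x|^{-\alpha}x^\perp$. We always assume $0<\alpha<1$. This is the range in which $\overline\omega\in\rL^p_{\mathrm{loc}}$ for some $p>2$. The velocity is then H\"older continuous of order $1-\alpha$ and no better.

The authors of \cite{A} asked whether $\overline\omega$ is unstable in self-similar coordinates, which would make it a natural source of non-uniqueness. Binz and Coiculescu \cite{BC1} showed that it is linearly stable. In \cite{BC2} they extended the linear theory to weighted $\rL^q$ spaces. They also proved that $\overline\omega$, like other radial vortices of one sign and non-increasing modulus, is the only renormalized solution with its own datum in a natural class. That argument relies on the datum minimizing the moment of inertia among its rearrangements, so it is confined to stationary radial flows.

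The question that remains is whether uniqueness survives when the vortex is perturbed. A particle at distance $r$ from the origin completes about $r^{-\alpha}$ turns per unit time. Even on a short time interval, one therefore has to control the nonlinear dynamics over arbitrarily many turnover times. We shall do this for the following data. As usual, a function is \emph{$m$-fold symmetric} if it is invariant under the rotation by $2\pi/m$.

\begin{defn*}
Let $\gamma>0$. A function $\omega$ belongs to $\mathcal P^\gamma_m$ if it is compactly supported and $m$-fold symmetric, and if there are constants $c\in\R$ and $M>0$ with
\begin{equation}\label{FLAT}
|\omega(x)-\overline\omega(x)-c|\leq M|x|^\gamma\qquad\text{for almost every }x\in\R^2.
\end{equation}
\end{defn*}

Away from the origin, \eqref{FLAT} only says that $\omega$ is bounded.

\begin{defn*}
A \emph{truncated power-law vortex} is a radial function $b=b(|x|)$, with $b\in C^2(0,\infty)$, that vanishes for large $|x|$ and equals $\overline\omega$ plus a constant near the origin.
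\end{defn*}

\subsection{Main results}

Our main theorem extends Yudovich's theorem, locally in time, to these classes.

\begin{thm}\label{thm:MAIN}
Let $\alpha\in(0,1)$, $\beta\neq0$, $m>2+2\alpha$ and $\gamma_0>\alpha$. For every $\win\in\mathcal P^{\gamma_0}_m$ there is $T>0$ such that \eqref{EULER} has exactly one solution on $[0,T]$.
\end{thm}

Every $m\geq4$ is allowed, and so is $m=3$ if $\alpha<1/2$. The theorem applies, for example, to the function that equals $|x|^{-\alpha}$ on the square $[-1,1]^2$ and vanishes elsewhere. It still applies if we add any compactly supported $4$-fold symmetric function that is bounded, and Lipschitz near the origin. To our knowledge, Theorem~\ref{thm:MAIN} is the first uniqueness theorem for an explicit class of non-stationary flows whose vorticity blows up like a power of the distance.

It is a consequence of two more precise results. The first one says that the singularity persists.

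\begin{thm}\label{thm:EXIST}
Let $\alpha\in(0,1)$, $\beta\neq0$ and $\alpha<\gamma<\min(\gamma_0,\frac m2-1)$. Fix a truncated power-law vortex $b$ and a radius $R>0$. For every $M>0$ there is $T(M)>0$, with $T(M)\to\infty$ as $M\to0$, such that the following holds. If $\hin$ is $m$-fold symmetric, is supported in $B_R$ and satisfies $|\hin(x)|\leq M|x|^{\gamma_0}$, then \eqref{EULER} has a solution $\omega=b+h$ on $[0,T(M)]$ with datum $b+\hin$. The function $h$ is $m$-fold symmetric, is supported in a fixed ball, and satisfies $|h(t,x)|\leq C|x|^\gamma$.
\end{thm}

The second one says that such a solution attracts no competitor, on any time interval on which it exists.

\begin{thm}\label{thm:STAB}
Let $\alpha\in(0,1)$, $\beta\neq0$ and $m\geq3$. Let $\omega$ be an $m$-fold symmetric solution on $[0,T]$ that is supported in a fixed ball and satisfies \eqref{FLAT} with $\gamma=\alpha$ and with constants independent of time. For $p>2$ and $R>0$ there are $C,\vartheta>0$ with the following property. If $g$ is supported in $B_R$ and $\|g\|_{\rL^p}\leq1$, then the velocity $u'$ of every solution $\omega'$ on $[0,T]$ with datum $\win+g$ satisfies
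\[
\|u'-u\|_{\rL^\infty((0,T)\times\R^2)}\leq C\|g\|_{\rL^p}^{\vartheta}.
\]
In particular, $\omega$ is the only solution with datum $\win$.
\end{thm}

Neither $g$ nor $\omega'$ is assumed to be symmetric. Hence the symmetry breaking seen in \cite{V,Co} cannot start from our data, although they are more singular than the datum of \cite{Co}. Uniqueness also identifies the inviscid limit.

\begin{cor}\label{cor:NS}
In the setting of Theorem~\ref{thm:MAIN}, the Navier--Stokes velocities with initial vorticity $\win$ converge to $u$, locally uniformly in $[0,T]\times\R^2$, as the viscosity tends to zero.
\end{cor}

Let us describe the proofs. Yudovich's estimate fails because $|\nabla u|\sim|x|^{-\alpha}$. This gradient is a shear, however, and a shear only turns radial displacements into angular ones. We therefore compare the positions $X$ and $X'$ of a particle in two solutions by means of
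\[
|X|^{-\alpha}\big(|X|-|X'|\big)^2+|X|^\alpha|X-X'|^2 ,
\]
whose two weights absorb the shear. The displaced singular vortex also induces a velocity, which acts back on the first term at the unbounded rate $|x|^{-\alpha}$. We replace that term by an equivalent nonlinear expression for which this self-interaction cancels exactly, however large the displacement is. What is left is the interaction with $h=\omega-b$, and it is harmless as long as $|h|\lesssim|x|^\alpha$. To propagate this bound without differentiating $h$, we write the equation along trajectories and compare it with the linearization around $\overline\omega$.

Several ingredients are taken from earlier work. The moment of inertia was used for stability by Wan and Pulvirenti \cite{WP} and for uniqueness in \cite{BC2}, and the first weight above corresponds to the norm of \cite{BC1}. The comparison of trajectories follows Marchioro and Pulvirenti \cite{MP}, with maximal functions used as by Crippa and De~Lellis \cite{CD}. The gain from $m$-fold symmetry in the Biot--Savart law was exploited by Elgindi and Jeong \cite{EJ}. The linear estimate in Proposition~\ref{prop:BC} is due to \cite{BC2}. Finally, condition \eqref{FLAT} is reminiscent of the hypotheses under which Lacave and Miot \cite{LM} and Meyer \cite{Mey} proved uniqueness for a point vortex in a bounded background. A point vortex cannot deform, whereas the deformation of the vortex is the main issue here.

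Two restrictions remain. The result is local in time, although the lifespan is arbitrarily long for small $\hin$. Moreover, we have not removed the symmetry of the datum. The linearized equation has the unbounded steady state $r^{\mu_2-2}e^{2i\theta}$, with $\mu_2=\sqrt{4-\alpha(2-\alpha)}<2$. An ambient strain should excite it, so we do not expect \eqref{FLAT} to persist for $m\leq2$. We do not know whether uniqueness holds in that case, and we do not claim that the thresholds for $m$ and $\gamma_0$ are optimal.

\subsection{Outline of the article}

Section~\ref{sec:BS} contains two estimates for the Biot--Savart law. In Section~\ref{sec:linear} we derive a pointwise bound for the linearized flow. Theorem~\ref{thm:EXIST} is proved in Section~\ref{sec:exist}. Section~\ref{sec:unique}, which uses only Section~\ref{sec:BS}, contains the proof of Theorem~\ref{thm:STAB}, and at its end we deduce Theorem~\ref{thm:MAIN} and Corollary~\ref{cor:NS}. Appendix~\ref{sec:appendix} gives a proof of Proposition~\ref{prop:BC}.

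If $\omega(t,x)$ is a solution, so are $-\omega(t,x_1,-x_2)$ and $\lambda\omega(\lambda t,x)$ for $\lambda>0$. Hence we assume $\beta=1$ from now on. We write
\[
A=\alpha(2-\alpha),\qquad \ell(s)=\log(e+1/s).
\]

\section{The Biot-Savart Law}\label{sec:BS}

We identify $\R^2$ with $\C$ and write $x=e^z$, where $z=\log r+i\theta$ lies on the cylinder $\mathcal Z=\C/2\pi i\Z$. The symbol $|z-z'|$ denotes the distance on $\mathcal Z$. A vector field $v$ moves the point $z$ with velocity $v(x)/x$, whose real part is $x\cdot v/|x|^2$.

We have $\KBS(x)=i/(2\pi\bar x)$, and the average of $x/(x-x')$ over the $m$ rotations of $x'$ is $x^m/(x^m-x'^m)$. Therefore, if $f$ is $m$-fold symmetric and compactly supported, then $(\KBS*f)(x)/x$ equals
\begin{equation}\label{VDEF}
V[f](x):=\frac{i}{2\pi|x|^2}\int_{\R^2}\overline{\kappa(\log x-\log x')}\,f(x')\,dx',\qquad \kappa(z)=\frac1{1-e^{-mz}}.
\end{equation}
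For other symmetric $f$ we take \eqref{VDEF} as the definition. If $d(z)$ is the distance from $z$ to the poles $\frac{2\pi i}m\Z$, then
\begin{equation}\label{KAPPA}
|\kappa(z)|\leq C\min(1,e^{m\Re z})\big(1+d(z)^{-1}\big),\qquad
|\kappa'(z)|\leq C\min(1,e^{m\Re z})\big(1+d(z)^{-2}\big).
\end{equation}
Let $\cL^\nu_q$ be the space of $m$-fold symmetric functions $f$ for which the norm of $|x|^{-\nu}f$ in $\rL^q(\mathcal Z)$ is finite. The measure on $\mathcal Z$ is $r^{-1}dr\,d\theta$.

\begin{lem}\label{lem:BS}
Let $0\leq\nu<m-2$, $4\leq q\leq\infty$ and $\|f\|_{\cL^\nu_q}\leq1$. If $x=e^z$, $x'=e^{z'}$ and $|\Re(z-z')|\leq1$, then
\[
|V[f](x)|\leq C|x|^\nu,\qquad |V[f](x)-V[f](x')|\leq C|x|^\nu|z-z'|^{1/2}.
\]
If $q=\infty$, then $|z-z'|^{1/2}$ may be replaced by $|z-z'|\,\ell(|z-z'|)$.
\end{lem}

\begin{proof}
The function $|x|^{-\nu}V[f]$ is the convolution on $\mathcal Z$ of $|x|^{-\nu}f$ with
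$\kappa_\nu(z)=\frac i{2\pi}\overline{\kappa(z)}e^{-(2+\nu)\Re z}$.
Since $0<2+\nu<m$, \eqref{KAPPA} shows that $\kappa_\nu$ and $\nabla\kappa_\nu$ decay exponentially as $|\Re z|\to\infty$. Near the poles they are $O(d^{-1})$ and $O(d^{-2})$. Thus $\kappa_\nu\in\rL^{q'}(\mathcal Z)$. Splitting the integral at $d=2|\eta|$, we find that $\|\kappa_\nu(\cdot+\eta)-\kappa_\nu\|_{\rL^{q'}}$ is at most $C|\eta|^{1-2/q}$ if $q<\infty$ and at most $C|\eta|\ell(|\eta|)$ if $q=\infty$. H\"older's inequality gives the claim.
\end{proof}

The next lemma compares the velocities felt by a particle when the same vorticity is arranged in two nearby ways.

\begin{lem}\label{lem:compare}
Let $0<2\gamma<m-2$. Let $\Phi_1,\Phi_2$ be area-preserving homeomorphisms of $\R^2\setminus\{0\}$ that commute with the rotation by $2\pi/m$, and assume that for all $a$
\[
D^{-1}|a|\leq|\Phi_j(a)|\leq D|a|,\qquad|\log\Phi_1(a)-\log\Phi_2(a)|\leq D|a|^\gamma .
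\]
If $\|f\|_{\cL^\gamma_\infty}\leq1$ and $0<|a|\leq1$, then
\[
\big|V[f\circ\Phi_1^{-1}](\Phi_1(a))-V[f\circ\Phi_2^{-1}](\Phi_2(a))\big|\leq C_D|a|^{2\gamma}\ell(|a|).
\]
\end{lem}

\begin{proof}
Let $r=|a|$, and let constants depend on $D$. By Lemma~\ref{lem:BS} both terms are $O(r^\gamma)$, so we may assume that $r$ is small. The prefactors $|\Phi_j(a)|^{-2}$ in \eqref{VDEF} have ratio $1+O(r^\gamma)$, which contributes $O(r^{2\gamma})$. Put $z_j(a')=\log\Phi_j(a)-\log\Phi_j(a')$. It remains to bound
\[
r^{-2}\int_{\R^2}|\kappa(z_1)-\kappa(z_2)|\,|a'|^\gamma\,da'.
\]
If $|a'|\geq eD^2r$, then $\Re z_j\leq-1$ and $|z_1-z_2|\leq C|a'|^\gamma$. By \eqref{KAPPA} the integrand is at most $C(r/|a'|)^m|a'|^{2\gamma}$. As $2\gamma<m-2$, this region contributes $Cr^{2\gamma}$.

If $|a'|<eD^2r$, then $|z_1-z_2|\leq\delta:=Cr^\gamma$. Where $d(z_1)\geq2\delta$ we use
$|\kappa(z_1)-\kappa(z_2)|\leq C\delta(1+d(z_1)^{-2})$.
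Where $d(z_1)<2\delta$ we have $d(z_2)<3\delta$, and we bound the two terms separately by $C/d(z_j)$. Since $\Phi_j$ preserves area, the set $\{a':d(z_j)<s\}$ has measure at most $Cr^2s^2$ for $s\leq1$. Hence this region contributes $Cr^\gamma\delta\,\ell(\delta)\leq Cr^{2\gamma}\ell(r)$.
\end{proof}

\section{Linear Stability of the Power-Law Vortex in Weighted Spaces}\label{sec:linear}

The linearization of \eqref{EULER} around $\overline\omega$ reads
\begin{equation}\label{LINEAR}
\partial_th+r^{-\alpha}\partial_\theta h=\cK h,\qquad \cK h:=A\,r^{-\alpha}\Re V[h].
\end{equation}
Its transport part is solved by $(\cR_tF)(r,\theta)=F(r,\theta-tr^{-\alpha})$. The operators $\cR_t$ are isometries of every space $\cL^\nu_q$. The following statement is a special case of \cite[Theorem 1.6]{BC2}. To keep the article self-contained, we prove it in Appendix~\ref{sec:appendix}.

\begin{prop}\label{prop:BC}
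Let $0<\nu<m-2-\alpha$ and $4\leq q<\infty$. There is a uniformly bounded, strongly continuous group $S(t)$ on $\cL^\nu_q$ such that
\begin{equation}\label{DUHAMEL}
S(t)F=\cR_tF+\int_0^t\cR_{t-s}\,\cK S(s)F\,ds\qquad\text{for all }F\in\cL^\nu_q .
\end{equation}
\end{prop}

We need a pointwise version, and we can afford to lose a small power of $r$. Let $\gamma$ and $\gamma_0$ be as in Theorem~\ref{thm:EXIST}. Fix $\gamma_1$, $\nu$ and $q\in[4,\infty)$ such that
\begin{equation}\label{EXPONENTS}
\gamma<\nu<\gamma_1<\min(\gamma_0,\;2\gamma-\alpha,\;\gamma+\alpha),\qquad \nu-\frac{6\alpha}q\geq\gamma .
\end{equation}
Then $\nu<2\gamma-\alpha<m-2-\alpha$, so Proposition~\ref{prop:BC} applies. We set
\[
\cX=\cL^\gamma_\infty,\qquad\cY=\cL^\gamma_\infty\cap\cL^{\gamma_1}_\infty .
\]
Because $\gamma<\nu<\gamma_1$, the space $\cY$ embeds into $\cL^\nu_q$.

\begin{prop}\label{prop:pointwise}
For $t\geq0$ we have $\|S(t)F\|_{\cX}\leq C(1+t)^2\|F\|_{\cY}$.
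\end{prop}

\begin{proof}
Let $\|F\|_\cY=1$. It suffices to estimate $U=S(t)F-\cR_tF$, which is bounded in $\cL^\nu_q$ uniformly in $t$. By Lemma~\ref{lem:BS}, the function $\cK S(s)F$ is bounded by $Cr^{\nu-\alpha}$. Its H\"older seminorm of order $1/2$ in the variable $z$, on the set $|\Re z-\log r|\leq1$, obeys the same bound.

For $r\geq1$, \eqref{DUHAMEL} gives $|U|\leq Ct\,r^{\nu-\alpha}\leq Ct\,r^\gamma$.

For $r\leq1$, consider the disc of radius $\delta=r^{3\alpha}$ in $\mathcal Z$ around a point $z$ with $\Re z=\log r$. On this disc the change of variables defining $\cR_{t-s}$ has Lipschitz constant at most $C(1+tr^{-\alpha})$. By \eqref{DUHAMEL}, the oscillation of $U$ on the disc is at most
\[
Ct\,r^{\nu-\alpha}\big((1+tr^{-\alpha})\delta\big)^{1/2}\leq C(1+t)^2r^\nu .
\]
By H\"older's inequality, the average of $|U|$ over the disc is at most $C\delta^{-2/q}r^\nu=Cr^{\nu-6\alpha/q}$. In view of \eqref{EXPONENTS}, we obtain $|U|\leq C(1+t)^2r^\gamma$.
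\end{proof}

\section{Persistence of the Power-Law Singularity}\label{sec:exist}

In this section we prove Theorem~\ref{thm:EXIST}.

\subsection{Preliminaries}

Choose $r_0\leq1$ and $c$ such that $b(r)=(2-\alpha)r^{-\alpha}+c$ for $r\leq r_0$. After enlarging $R$, we have $b(r)=0$ for $r\geq R$. The velocity of $b$ is $\overline u=\Omega(r)x^\perp$, and $\Omega(r)=r^{-\alpha}+c/2$ for $r\leq r_0$. Our reference flow is
\[
\overline X_t(a)=e^{it(|a|^{-\alpha}+c/2)}a .
\]

Suppose for a moment that $\omega=b+h$ is a symmetric solution with flow $X_t$. Since $\omega$ is transported, the function $f(t,a)=h(t,X_t(a))$ satisfies
\begin{equation}\label{LAGRANGE}
f(t)=\hin+\int_0^t\cV_sf(s)\,ds,\qquad
\cV_tf(a):=-|X_t(a)|\,b'(|X_t(a)|)\,\Re V[f\circ X_t^{-1}](X_t(a)).
\end{equation}
For a given flow this equation is linear in $f$. We solve it for a class of flows and then look for a fixed point.

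\begin{defn*}
Let $N,T>0$ and $\rho(x)=\min(|x|,1)^\gamma$. We denote by $\mathcal C$ the set of measurable vector fields $v$ on $[0,T]\times(\R^2\setminus\{0\})$ that are divergence-free, commute with the rotation by $2\pi/m$, and for which $V=v/x$ satisfies the following conditions.
\begin{itemize}
\item[(C1)] If $x=e^z$, $x'=e^{z'}$ and $|\Re(z-z')|\leq1$, then
\[
|V(t,x)|\leq N\rho(x),\qquad|V(t,x)-V(t,x')|\leq N\rho(x)\,|z-z'|\,\ell(|z-z'|).
\]
\item[(C2)] For $t\in[0,T]$ and $0<|a|\leq1$,
\[
\Big|\int_0^t\Re V(s,\overline X_s(a))\,ds\Big|\leq N|a|^{\gamma+\alpha}.
\]
\end{itemize}
\end{defn*}

Condition (C2) says that the radial velocity averages out along the fast rotation. In this section $C$ denotes constants that depend only on $m$, $b$, $R$ and the exponents. The constants $C_*$ may also depend on $N$ and $T$, and they stay bounded when $N$ and $T$ do.

For $v\in\mathcal C$, the field $\overline u+v$ is locally log-Lipschitz on the punctured plane, and its radial component is at most $N|x|$. It therefore generates a unique flow $X_t$ of area-preserving homeomorphisms of $\R^2\setminus\{0\}$. This flow commutes with the rotation by $2\pi/m$, and
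\begin{equation}\label{RADII}
e^{-NT}|a|\leq|X_t(a)|\leq e^{NT}|a|.
\end{equation}

\begin{lem}\label{lem:flow}
For $v\in\mathcal C$, $t\in[0,T]$ and $a\neq0$ we have $|\log X_t(a)-\log\overline X_t(a)|\leq C_*|a|^\gamma$.
\end{lem}

\begin{proof}
Let $r_*\leq r_0e^{-NT}$ be a small radius depending on $N$ and $T$. For $|a|\geq r_*$ the claim follows from \eqref{RADII}. For $|a|<r_*$ both trajectories stay in $B_{r_0}$. Let $W(t)\in\C$ be the continuous lift of $\log X_t(a)-\log\overline X_t(a)$ with $W(0)=0$. Then
\[
\dot W=i\big(|X_t(a)|^{-\alpha}-|a|^{-\alpha}\big)+V(t,X_t(a)).
\]
Put $\sigma=(\alpha+\gamma)/2$. As long as $|W|\leq|a|^\sigma$, conditions (C1) and (C2) give
\[
|\Re W(t)|\leq N|a|^{\gamma+\alpha}+TN|a|^{\gamma+\sigma}\ell(|a|^\sigma)\leq C_*|a|^{\gamma+\alpha},
\]
because $\sigma>\alpha$. Consequently
\[
|\Im W(t)|\leq\int_0^t\big(C_*|a|^{-\alpha}|\Re W|+C_*|a|^\gamma\big)\,ds\leq C_*|a|^\gamma .
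\]
These constants do not depend on $r_*$. Since $\gamma>\sigma$, we can choose $r_*$ so small that the two bounds imply $|W|\leq\frac12|a|^\sigma$. By continuity they hold on all of $[0,T]$.
\end{proof}

\begin{lem}\label{lem:solve}
For every $v\in\mathcal C$, equation \eqref{LAGRANGE} has a solution $f\in\rL^\infty(0,T;\cX)$ with
\begin{equation}\label{FBOUND}
\sup_{t\leq T}\|f(t)\|_\cX\leq\varepsilon:=CMe^{C_*T}.
\end{equation}
\end{lem}

\begin{proof}
Rigid rotations commute with $V[\cdot]$, so the operator $\overline\cV_t:=\cR_{-t}\cK\cR_t$ is given by
\[
\overline\cV_tf(a)=A|a|^{-\alpha}\Re V[f\circ\overline X_t^{-1}](\overline X_t(a)).
\]
We claim that
\begin{equation}\label{GAIN}
\|(\cV_t-\overline\cV_t)f\|_\cY\leq C_*\|f\|_\cX .
\end{equation}
Let $\|f\|_\cX=1$. If $|a|<r_*$, then the prefactor in $\cV_t$ is $A|X_t(a)|^{-\alpha}=A|a|^{-\alpha}(1+O(C_*|a|^\gamma))$. By Lemmas~\ref{lem:BS}, \ref{lem:compare} and \ref{lem:flow}, the difference is at most $C_*|a|^{2\gamma-\alpha}\ell(|a|)$. This is at most $C_*|a|^{\gamma_1}$ by \eqref{EXPONENTS}. If $|a|\geq r_*$, then each of the two terms is at most $C_*|a|^{\gamma-\alpha}$, by Lemma~\ref{lem:BS} and the bound $|rb'(r)|\leq Cr^{-\alpha}$. This proves \eqref{GAIN}.

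Set $\mathcal U(t,s)=\cR_{-t}S(t-s)\cR_s$ for $s\leq t$. Formula \eqref{DUHAMEL} becomes
\begin{equation}\label{PROPAGATOR}
\mathcal U(t,s)F=F+\int_s^t\overline\cV_\tau\,\mathcal U(\tau,s)F\,d\tau .
\end{equation}
By Proposition~\ref{prop:pointwise}, $\mathcal U(t,s)$ maps $\cY$ into $\cX$ with norm at most $C(1+T)^2$. Moreover $\|\hin\|_\cY\leq CM$. In view of \eqref{GAIN}, the Picard series of the Volterra equation
\[
f(t)=\mathcal U(t,0)\hin+\int_0^t\mathcal U(t,s)(\cV_s-\overline\cV_s)f(s)\,ds
\]
converges in $\rL^\infty(0,T;\cX)$, and its sum satisfies \eqref{FBOUND}. The integrals are taken in $\cL^\nu_q$. Inserting \eqref{PROPAGATOR} and using Fubini's theorem, we find that $f$ solves \eqref{LAGRANGE}.
\end{proof}

\subsection{The Fixed Point Argument}

For $v\in\mathcal C$, let $\mathcal M(v)$ be the set of all fields
\[
\widetilde v(t)=\KBS*h(t),\qquad h(t)=f(t)\circ X_t^{-1},
\]
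where $f$ ranges over the solutions of \eqref{LAGRANGE} that satisfy \eqref{FBOUND}. By Lemma~\ref{lem:solve} this set is non-empty, and it is convex because \eqref{LAGRANGE} is linear. By \eqref{RADII} we have $\cV_tf(a)=0$ for $|a|\geq Re^{NT}$. Hence each such $f$ is supported in the ball $|a|\leq Re^{NT}$.

\begin{lem}\label{lem:selfmap}
Every $\widetilde v\in\mathcal M(v)$ satisfies (C1) and (C2) with $N$ replaced by $C_1Me^{C_*T}$, where $C_1$ does not depend on $M$, $N$ and $T$.
\end{lem}

\begin{proof}
By \eqref{RADII}, \eqref{FBOUND} and the support property, $|h(t,x)|\leq C\varepsilon e^{\gamma NT}\rho(x)$. Lemma~\ref{lem:BS}, applied with the exponents $\gamma$ and $0$, shows that $\widetilde V=\widetilde v/x$ satisfies (C1) with a constant of the required form.

For $r_*\leq|a|\leq1$, this already bounds the integral in (C2) by $C_*T\varepsilon|a|^{\gamma+\alpha}$. For $|a|<r_*$, equation \eqref{LAGRANGE} reads
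\[
f(t,a)-\hin(a)=A\int_0^t|X_s(a)|^{-\alpha}\Re\widetilde V(s,X_s(a))\,ds .
\]
The left-hand side is at most $C\varepsilon|a|^\gamma$. On the right-hand side we replace $X_s(a)$ by $\overline X_s(a)$. By Lemma~\ref{lem:flow} and (C1) for $\widetilde V$, the error is at most $C_*T\varepsilon|a|^{2\gamma-\alpha}\ell(|a|)\leq C_*T\varepsilon|a|^\gamma$. Multiplying by $|a|^\alpha$, we obtain (C2) with the constant $C\varepsilon(1+C_*T)$. This is again of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EXIST}]
Take $N=1+2C_1M$. The inequality $C_1Me^{C_*T}\leq N$ holds for given $M$ if $T$ is small. It also holds for given $T$ if $M$ is small, since then $N\leq2$. We can therefore choose $T=T(M)$, with $T(M)\to\infty$ as $M\to0$, such that $\mathcal M(v)\subset\mathcal C$ for all $v\in\mathcal C$.

We identify $v$ with $V\in\rL^\infty((0,T)\times\mathcal Z)$ and use the weak-$*$ topology. If $V_j\rightharpoonup V$ and all $V_j$ satisfy (C1), then so does $V$. Because the modulus of continuity is uniform, the time integrals of $V_j$ along any continuous curve converge to those of $V$. Hence (C2) also passes to the limit, and $\mathcal C$ is convex, compact and metrizable.

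Next we check that $\mathcal M$ has a closed graph. Let $v_j\rightharpoonup v$, let $X^j$ be the corresponding flows, and let $\widetilde v_j\in\mathcal M(v_j)$ be generated by $f_j$. By the Arzel\`a--Ascoli theorem and the uniqueness of trajectories, $X^j\to X$ locally uniformly. Along a subsequence, $f_j$ converges weakly-$*$ to some $f$ that satisfies \eqref{FBOUND}.

For fixed $a\neq0$, formula \eqref{VDEF} expresses $\cV^j_sf_j(s,a)$ as the integral of $f_j(s,a')$, over a fixed ball, against a kernel that involves $\kappa(\log X^j_s(a)-\log X^j_s(a'))$. These kernels converge almost everywhere. They are bounded in $\rL^{3/2}$, because the flows preserve area. Hence they converge in $\rL^1(ds\,da')$, and $f$ solves \eqref{LAGRANGE} for the flow $X$. The same argument shows that $\widetilde v_j\rightharpoonup\KBS*(f\circ X^{-1})$, which belongs to $\mathcal M(v)$.

The Kakutani--Fan theorem \cite{F} states that a map with closed graph, which assigns to each point of a compact convex subset of a locally convex space a non-empty convex subset of it, has a fixed point. Thus there is $v\in\mathcal M(v)$.

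For this $v$, the function $\omega=b+h$ has velocity $\overline u+v$, whose flow is $X$. By \eqref{LAGRANGE},
\[
\frac d{dt}\big(b(|X_t(a)|)+f(t,a)\big)=|X_t(a)|\,b'(|X_t(a)|)\Re V(t,X_t(a))+\cV_tf(t,a)=0 .
\]
Therefore $\omega(t)=(b+\hin)\circ X_t^{-1}$, and a change of variables shows that $\omega$ is a solution. The properties of $h$ were obtained in the proof of Lemma~\ref{lem:selfmap}.
\end{proof}

\section{Uniqueness and Nonlinear Stability}\label{sec:unique}

In this section we prove Theorem~\ref{thm:STAB}. Since $g$ has compact support, we may assume that $2<p<2/\alpha$. Constants may depend on $\omega$, $T$, $p$ and $R$, but not on $g$ or $\omega'$.

\subsection{Preliminaries}

We use the following result of DiPerna and Lions \cite[Sections II and III]{DL}. Let $u$ be divergence-free, and bounded in time with values in $W^{1,2}_{\mathrm{loc}}$ and in $\rL^1+\rL^\infty$. Then $u$ has a flow $X_t$, defined almost everywhere, that consists of measure-preserving bijections and has absolutely continuous trajectories. Every distributional solution in $\rL^\infty_t\rL^2_x$ of the transport equation with velocity $u$ is the composition of its datum with $X_t^{-1}$.

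This applies to both solutions, and we denote their flows by $X$ and $X'$. In particular the $\rL^1$ and $\rL^p$ norms of $\omega$ and $\omega'$ are conserved, so $|u|+|u'|\leq C$.

Choose a truncated power-law vortex $b$ that is \emph{non-increasing} and equals $(2-\alpha)r^{-\alpha}+c$ for $r\leq2r_0$, where $c$ is the constant in \eqref{FLAT}. This is possible if $r_0$ is small. Let $\overline u=\Omega(r)x^\perp$ be its velocity. Then
\begin{equation}\label{PROFILE}
0\leq b\leq Cr^{-\alpha},\qquad|b'|+|\Omega'|\leq Cr^{-1-\alpha},\qquad|b''|\leq Cr^{-2-\alpha}.
\end{equation}
Set $h=\omega-b$ and $v=u-\overline u=\KBS*h$. The function $h$ is symmetric and $|h|\leq C|x|^\alpha$. Since $\alpha<m-2$, Lemma~\ref{lem:BS} shows that, on bounded sets,
\begin{equation}\label{VBOUND}
|v(x)|\leq C|x|^{1+\alpha},\qquad
|v(x)-v(y)|\leq C|x|^\alpha|x-y|\,\ell(|x-y|)\quad\text{if }\tfrac12|x|\leq|y|\leq2|x|.
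\end{equation}
This is the only use of symmetry in this section.

From now on we suppress $t$ and regard the following quantities as functions of the label $a$:
\[
r=|X|,\qquad r'=|X'|,\qquad\zeta=X'-X,\qquad k=b(r)-b(r'),\qquad H=h(t,X).
\]
Since the velocities are bounded, there is a fixed ball $B$ such that $\win$, $g$, $k$ and $H$ vanish for $a\notin B$. For $a\in B$ we have $r+r'\leq C$. All integrals in $a$ are over $B$.

The identity $\omega'(t,X')=\win+g=b(r')+k+H+g$ splits the difference of the velocities as $u'-u=w_1+w_2+w_3$, where
\[
w_1=\KBS*(k\circ X'^{-1}),\qquad
w_2=\KBS*(H\circ X'^{-1}-H\circ X^{-1}),\qquad
w_3=\KBS*(g\circ X'^{-1}).
\]
Clearly $\|w_3\|_{\rL^\infty}\leq C\|g\|_{\rL^p}$. The field $w_2$ is log-Lipschitz, because $H$ is bounded. As both flows preserve measure, $k$ is bounded in $\rL^p(B)$ and
\begin{equation}\label{MEANZERO}
\int k\,da=0 .
\end{equation}

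We measure the distance between the two solutions by $\cE(t)=\int(\cF+\cD)\,da$, where
\[
\cF=\int_r^{r'}\big(b(r)-b(s)\big)\,s\,ds,\qquad\cD=r^\alpha\min\big(|\zeta|^2,\tfrac14r^2\big).
\]
Note that $\cF\geq0$, since $b$ is non-increasing. We also put
\[
\dd=r^{-\alpha}(r-r')^2+r^\alpha|\zeta|^2 .
\]
We call a label \emph{close} if $|\zeta|\leq r/2$, and \emph{ejected} if $r'>2r$.

\begin{lem}\label{lem:equiv}
On $B$ we have $C^{-1}\dd\leq\cF+\cD\leq C\dd$. Moreover,
\begin{align}
k^2r'^{\,2+\alpha}&\leq C\dd&&\text{if }r'\leq2r,\label{KSMALL}\\
|k|\leq Cr^{-\alpha}\quad\text{and}\quad r^{-\alpha}r'^{\,2}&\leq4\dd&&\text{if }r'>2r.\label{KLARGE}
\end{align}
\end{lem}

\begin{proof}
We distinguish the cases $r'<r/2$, $r/2\leq r'\leq2r$ and $r'>2r$. By \eqref{PROFILE}, $\cF$ is at most a constant times $r^{2-\alpha}$, $r^{-\alpha}(r-r')^2$ and $r^{-\alpha}r'^2$, respectively. In each case this is comparable to $r^{-\alpha}(r-r')^2$. Since $\cD\leq\dd$, the upper bound follows.

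Let $r\leq r_0$. Then $-b'(s)$ is comparable to $r^{-1-\alpha}$ for $s\in[r/2,2r]$. Together with the monotonicity of $b$, this shows that the three bounds for $\cF$ can be reversed. Thus $r^{-\alpha}(r-r')^2\leq C\cF$. For close labels $r^\alpha|\zeta|^2=\cD$. For the others, the inequality $|\zeta|\leq2r+|r-r'|$ gives $r^\alpha|\zeta|^2\leq C(\cD+\cF)$. If $r>r_0$, then $\dd\leq C|\zeta|^2\leq C\cD$, because $|\zeta|\leq C$.

For $r/2\leq r'\leq2r$, \eqref{KSMALL} follows from $|k|\leq Cr^{-1-\alpha}|r-r'|$. For $r'<r/2$ it follows from $|k|\leq Cr'^{-\alpha}$ and $r^{2-\alpha}\leq4\dd$. Finally, \eqref{KLARGE} is immediate from \eqref{PROFILE} and $r'-r\geq r'/2$.
\end{proof}

The ejected labels describe high vorticity that the second solution has carried away from the centre. We cannot exclude them a priori, but their mass is controlled. Let $\cA_j=\{2^j\leq|x|<2^{j+1}\}$, and let $G_j$ be the set of ejected labels with $X'\in\cA_j$. Set
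\[
P_j=\int_{G_j}r^{-\alpha}\,da,\qquad\cE_j=\int_{G_j}\dd\,da .
\]
The sets $G_j$ are disjoint, so $\sum_j\cE_j\leq C\cE$. On $G_j$ we have $r<2^j$. By \eqref{KLARGE}, and because $X$ preserves measure and $\alpha<1$,
\begin{equation}\label{MASS}
P_j\leq C4^{-j}\cE_j,\qquad P_j\leq C2^{j(2-\alpha)},\qquad\int_{G_j}r^{-2\alpha}\,da\leq C4^{j(1-\alpha)} .
\end{equation}

\subsection{The Difference of the Velocities}

We write $\|F\|_\pm$ for the norm of $F$ in $\rL^2(\R^2,|x|^{\pm\alpha}dx)$. The weights $|x|^{\pm\alpha}$ belong to the Muckenhoupt class $A_2$. Therefore the Riesz transforms and the Hardy--Littlewood maximal operator $\mathsf M$ are bounded for both norms \cite[Chapter V]{S}.

\begin{lem}\label{lem:velocity}
We have $\|w_1\|_++\|w_2\|_-\leq C\cE^{1/2}$.
\end{lem}

\begin{proof}
We argue by duality. For $\eta\in C_c^\infty(\R^2;\R^2)$ put $\varphi(y)=\int\KBS(x-y)\cdot\eta(x)\,dx$. This function is smooth and is $O(|y|^{-1})$ at infinity, and $\|\nabla\varphi\|_\pm\leq C\|\eta\|_\pm$. Write $\widetilde\varphi=\varphi-\varphi(0)$. Hardy's inequality on each ray gives
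\begin{equation}\label{HARDY}
\big\|\varphi/|x|\big\|_+\leq C\|\eta\|_+,\qquad\big\|\widetilde\varphi/|x|\big\|_-\leq C\|\eta\|_- .
\end{equation}

\emph{The field $w_1$.} By \eqref{MEANZERO}, $\int w_1\cdot\eta\,dx=\int k\,\widetilde\varphi(X')\,da$. By \eqref{KSMALL} and \eqref{HARDY}, the labels that are not ejected contribute at most
\[
\Big(\int_{r'\leq2r}k^2r'^{\,2+\alpha}\,da\Big)^{1/2}\big\|\widetilde\varphi/|x|\big\|_-\leq C\cE^{1/2}\|\eta\|_- .
\]
On $G_j$ we use H\"older's inequality, \eqref{MASS}, and the Sobolev inequality on $\cA_j$:
\begin{align*}
\int_{G_j}r^{-\alpha}|\widetilde\varphi(X')|\,da
&\leq P_j^{1/2}\Big(\int_{G_j}r^{-2\alpha}\,da\Big)^{1/4}\|\widetilde\varphi\|_{\rL^4(\cA_j)}\\
&\leq C\,2^{-j}\cE_j^{1/2}\,2^{j(1-\alpha)/2}\,2^{j/2}\Big(\int_{\cA_j}|\nabla\varphi|^2+\frac{\widetilde\varphi^2}{|x|^2}\,dx\Big)^{1/2}.
\end{align*}
The powers of two multiply to $2^{-j\alpha/2}$. By the Cauchy--Schwarz inequality and \eqref{HARDY}, the sum over $j$ is at most $C\cE^{1/2}\|\eta\|_-$.

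\emph{The field $w_2$.} Here $\int w_2\cdot\eta\,dx=\int H\,(\varphi(X')-\varphi(X))\,da$, and $|H|\leq Cr^\alpha$. For close labels, $r'$ is comparable to $r$, and we use
\[
|\varphi(X')-\varphi(X)|\leq C|\zeta|\big(\mathsf M|\nabla\varphi|(X)+\mathsf M|\nabla\varphi|(X')\big).
\]
Their contribution is at most $C(\int r^\alpha|\zeta|^2da)^{1/2}\|\mathsf M|\nabla\varphi|\|_+\leq C\cE^{1/2}\|\eta\|_+$.

For the other labels we have $r+r'\leq5|\zeta|$, and hence $r^{2\alpha}(r^{2-\alpha}+r'^{\,2-\alpha})\leq Cr^\alpha|\zeta|^2$. Estimating $\varphi(X)$ and $\varphi(X')$ separately, we bound their contribution by
\[
C\Big(\int_{|\zeta|>r/2}r^{2\alpha}\big(r^{2-\alpha}+r'^{\,2-\alpha}\big)\,da\Big)^{1/2}\big\|\varphi/|x|\big\|_+\leq C\cE^{1/2}\|\eta\|_+ .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:torque}
We have $\int k\,X'\cdot w_1(X')\,da=0$. Moreover, for every $\delta\in(0,1]$,
\[
\int|k|\,r'\,|w_2(X')|\,da\leq C\ell(\delta)\,\cE+C\delta .
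\]
\end{lem}

\begin{proof}
The first integral equals
\[
\iint k(a)k(\tilde a)\,X'(a)\cdot\KBS\big(X'(a)-X'(\tilde a)\big)\,da\,d\tilde a ,
\]
which converges absolutely since $k\in\rL^p$ with $p>2$. The kernel is odd, so symmetrizing in $a$ and $\tilde a$ replaces the factor $X'(a)$ by $\frac12(X'(a)-X'(\tilde a))$. The integrand then vanishes, because $x\cdot\KBS(x)=0$.

In the second integral, the labels that are not ejected contribute at most $C\cE^{1/2}\|w_2\|_-\leq C\cE$, by \eqref{KSMALL} and Lemma~\ref{lem:velocity}. For the ejected labels we use that $w_2$ is log-Lipschitz, which gives
\[
\sup_{\cA_j}|w_2|\leq C2^{-j}\|w_2\|_{\rL^2(\cA_j)}+C2^j\ell(2^j).
\]
Hence $G_j$ contributes at most
\[
CP_j\|w_2\|_{\rL^2(\cA_j)}+C4^jP_j\,\ell(2^j).
\]
The geometric mean of the first two bounds in \eqref{MASS} is $P_j\leq C2^{-j\alpha/2}\cE_j^{1/2}$. The first terms therefore sum to at most $C\cE^{1/2}\|w_2\|_-\leq C\cE$. The second terms with $2^j\geq\delta$ sum to at most $C\ell(\delta)\cE$. Those with $2^j<\delta$ sum to at most $C\sum_{2^j<\delta}2^{j(4-\alpha)}\ell(2^j)\leq C\delta$.
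\end{proof}

\subsection{Conclusion}

\begin{prop}\label{prop:osgood}
The function $\cE$ is absolutely continuous, $\cE(0)=0$, and for almost every $t$ and every $\delta\in(0,1]$,
\begin{equation}\label{OSGOOD}
\dot\cE\leq C\ell(\delta)\,\cE+C\delta+C\|g\|_{\rL^p}.
\end{equation}
\end{prop}

\begin{proof}
Let $\varrho(x)=x\cdot u(x)=x\cdot v(x)$. By \eqref{VBOUND} we have $|\varrho(x)|\leq C|x|^2$, and so $|\dot r|\leq Cr$. In particular $r$ stays comparable to $|a|$. As a function of $X'$, the quantity $\cF$ is of class $C^1$, also at the origin, because $\alpha<1$. Thus $\cF$ and $\cD$ are absolutely continuous along almost every pair of trajectories. The formulas below show that their derivatives are bounded by $Cr^{-\alpha}$, so we may differentiate under the integral.

We first note that $\dd\leq Cr^{-\alpha}|\zeta|^2$. Separating the labels with $|\zeta|\geq\delta$ from the others, we get
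\begin{equation}\label{LOGSPLIT}
\int\dd\,\ell(|\zeta|)\,da\leq C\ell(\delta)\,\cE+C\delta .
\end{equation}

\emph{The derivative of $\cF$.} Since $\partial_{r'}\cF=kr'$ and $\partial_r\cF=\frac12b'(r)(r'^2-r^2)$, we have
\[
\dot\cF=I+k\,X'\cdot(w_1+w_2+w_3)(X'),\qquad
I=k\,\varrho(X')+\frac{b'(r)}{2r}(r'^2-r^2)\,\varrho(X).
\]
If $r'\notin[r/2,2r]$, then both terms of $I$ are bounded by $Cr^{-\alpha}\max(r,r')^2\leq C\dd$. If $r'\in[r/2,2r]$, we write
\[
I=k\big(\varrho(X')-\varrho(X)\big)+\Big[b(r)-b(r')+\frac{b'(r)}{2r}(r'^2-r^2)\Big]\varrho(X).
\]
By Taylor's formula and \eqref{PROFILE}, the bracket is $O(r^{-2-\alpha}(r-r')^2)$, so the second term is at most $C\dd$. By \eqref{VBOUND}, the first term is at most
\[
Cr^{-1-\alpha}|r-r'|\cdot r^{1+\alpha}|\zeta|\,\ell(|\zeta|)\leq C\dd\,\ell(|\zeta|),
\]
where we used $2|r-r'||\zeta|\leq\dd$. Hence $\int I\,da$ is controlled by \eqref{LOGSPLIT}. The terms with $w_1$ and $w_2$ are handled by Lemma~\ref{lem:torque}, and the term with $w_3$ contributes at most $C\|g\|_{\rL^p}$.

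\emph{The derivative of $\cD$.} Since $|\dot r|\leq Cr$, we have $\dot\cD\leq C\cD$ for labels that are not close, and $\dot\cD\leq C\cD+2r^\alpha\zeta\cdot\dot\zeta$ for close labels. Here
\[
\dot\zeta=\Omega(r')\zeta^\perp+\big(\Omega(r')-\Omega(r)\big)X^\perp+v(X')-v(X)+(w_1+w_2+w_3)(X').
\]
The first term is orthogonal to $\zeta$. For close labels, \eqref{PROFILE} and \eqref{VBOUND} give
\[
r^\alpha\zeta\cdot\dot\zeta\leq C|\zeta||r-r'|+Cr^\alpha|\zeta|^2\ell(|\zeta|)+r^\alpha|\zeta|\,\big|(w_1+w_2+w_3)(X')\big| .
\]
The first two terms are at most $C\dd\,\ell(|\zeta|)$. In the last one, $r$ is comparable to $r'$ and $r'\leq C$. By Lemma~\ref{lem:velocity}, its integral over the close labels is at most
\[
C\cE^{1/2}\big(\|w_1\|_++\|w_2\|_-\big)+C\|g\|_{\rL^p}\leq C\cE+C\|g\|_{\rL^p}.
\]
Together with \eqref{LOGSPLIT}, this proves \eqref{OSGOOD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:STAB}]
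For $\epsilon\in(0,1)$ let $y=\cE+\|g\|_{\rL^p}+\epsilon$. This function is bounded. Taking $\delta=\min(y,1)$ in \eqref{OSGOOD}, we get $\dot y\leq Cy\,\ell(y)$, and therefore $y(t)\leq Cy(0)^{\exp(-CT)}$. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{EBOUND}
\cE(t)\leq C\|g\|_{\rL^p}^{\exp(-CT)}\qquad\text{for }0\leq t\leq T .
\end{equation}
If $g=0$, then $X'=X$ almost everywhere on $B$, and so $\omega'=\omega$.

In general, $\int|\zeta|\,da\leq(\int r^{-\alpha}da)^{1/2}(\int r^\alpha|\zeta|^2da)^{1/2}\leq C\cE^{1/2}$. Since $\zeta$ is bounded on $B$ and $\win\in\rL^2$, it follows that $\int|\win||\zeta|\,da\leq C\cE^{1/4}$. Now
\[
(u'-u)(x)=w_3(x)+\int\big(\KBS(x-X')-\KBS(x-X)\big)\win\,da .
\]
We cut off the kernel smoothly at distance $s$ from the origin. The cut-off kernel has Lipschitz constant $Cs^{-2}$, and the remainder has norm $Cs^{1-2/p}$ in $\rL^{p'}$. Thus
\[
\|u'(t)-u(t)\|_{\rL^\infty}\leq C\|g\|_{\rL^p}+Cs^{-2}\cE^{1/4}+Cs^{1-2/p}.
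\]
Choosing $s=\cE^{1/12}$ and using \eqref{EBOUND} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]
Choose a truncated power-law vortex $b$ with the constant $c$ from \eqref{FLAT}. Then $\hin=\win-b$ is symmetric, compactly supported and bounded by $C|x|^{\gamma_0}$. Since $m>2+2\alpha$ and $\gamma_0>\alpha$, there is an exponent $\gamma$ as in Theorem~\ref{thm:EXIST}. That theorem provides a solution, which satisfies \eqref{FLAT} with the exponent $\gamma>\alpha$, and hence with the exponent $\alpha$. By Theorem~\ref{thm:STAB} there is no other solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NS}]
Fix $p\in(2,2/\alpha)$. The Navier--Stokes vorticities are bounded in $\rL^\infty(0,T;\rL^1\cap\rL^p)$, uniformly in the viscosity. Their velocities are therefore uniformly bounded and uniformly H\"older continuous in space. By the vorticity equation they are also equicontinuous in time. Along any sequence of viscosities tending to zero, a subsequence of the velocities converges locally uniformly and the vorticities converge weakly. The limit is a solution of \eqref{EULER} with datum $\win$, as in \cite{DM}. By Theorem~\ref{thm:MAIN} the limit is $\omega$, so the whole family converges.
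\end{proof}

\appendix

\section{The Similarity Transform}\label{sec:appendix}

We prove Proposition~\ref{prop:BC} using the transform found by Binz and Coiculescu \cite{BC2}.

Consider an angular mode $e^{\pm in\theta}$, where $n$ is a positive multiple of $m$, and put $\mu_n=\sqrt{n^2-A}$. Then $\mu_n>n-\alpha$, so our assumption on $\nu$ gives $\nu+2<\mu_n$. By the Mellin transform, a radial coefficient of a function in $\cL^\nu_2$ is a superposition of the powers $r^{\lambda-2}$ with $\Re\lambda=\nu+2$. For a function $\mathfrak m(\lambda)$ we write $\mathfrak m(D)$ for the operator that multiplies $r^{\lambda-2}$ by $\mathfrak m(\lambda)$. If $\mathfrak m$ is holomorphic and bounded on a vertical strip, the operators defined on different lines of the strip agree on the intersection of their domains. Moreover,
\begin{equation}\label{SHIFT}
\mathfrak m(D)\,r^{-\alpha}=r^{-\alpha}\,\mathfrak m(D-\alpha).
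\end{equation}

We have $\Re V[h]=-r^{-2}\partial_\theta\psi$, where $\psi$ is the stream function of $h$, and we extend this operator complex-linearly. For $|\Re\lambda|<n$, the stream function of $r^{\lambda-2}e^{\pm in\theta}$ is $r^\lambda e^{\pm in\theta}/(\lambda^2-n^2)$. On this mode, \eqref{LINEAR} therefore becomes
\begin{equation}\label{MODE}
\partial_th=\mp in\,r^{-\alpha}\,\mathsf H_n(D)h,\qquad\mathsf H_n(\lambda)=\frac{\lambda^2-\mu_n^2}{\lambda^2-n^2}.
\end{equation}
Define
\[
T_n(\lambda)=\frac{\Gamma\big(1+\frac{\mu_n+\lambda}\alpha\big)\,\Gamma\big(\frac{n-\lambda}\alpha\big)}{\Gamma\big(1+\frac{n+\lambda}\alpha\big)\,\Gamma\big(\frac{\mu_n-\lambda}\alpha\big)} .
\]
This function is holomorphic and has no zeros in the strip $-\mu_n<\Re\lambda<\mu_n$. The identity $\Gamma(s+1)=s\Gamma(s)$ gives $T_n(\lambda)=T_n(\lambda-\alpha)\mathsf H_n(\lambda)$. By \eqref{SHIFT},
\begin{equation}\label{INTERTWINE}
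T_n(D)\,r^{-\alpha}\,\mathsf H_n(D)=r^{-\alpha}\,T_n(D).
\end{equation}
Let $\cT$ act as $T_n(D)$ on the modes $e^{\pm in\theta}$ and as the identity on radial functions. It preserves real functions, because $T_n(\bar\lambda)=\overline{T_n(\lambda)}$.

\begin{lem}\label{lem:T}
The operators $\cT$ and $\cT^{-1}$ are bounded on $\cL^\nu_q$ for $2\leq q<\infty$ and $-2<\nu<\mu_m-2$.
\end{lem}

\begin{proof}
With $\Psi=\Gamma'/\Gamma$ we have
\[
\log T_n(\lambda)=\frac1\alpha\int_{\mu_n}^n\Big[\Psi\Big(\frac{s-\lambda}\alpha\Big)-\Psi\Big(1+\frac{s+\lambda}\alpha\Big)\Big]\,ds .
\]
Let $\lambda=\nu+2+i\xi$. Both arguments of $\Psi$ have real part bounded below by a positive constant, and their moduli are comparable to $n+|\xi|$, uniformly in $n\geq m$. In such a half-plane, $\Psi(s)=\log s+O(1)$ and $\Psi'(s)=O(|s|^{-1})$. Since $n-\mu_n\leq1/n$, we obtain
\[
|T_n^{\pm1}(\lambda)-1|+|\xi|\,|\partial_\xi T_n^{\pm1}(\lambda)|\leq\frac Cn .
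\]
After conjugation with $r^\nu$, the operator $\partial_\theta(\cT^{\pm1}-1)$ is thus a Fourier multiplier in $\log r$. Its symbol takes values in the bounded operators on $\rL^2(d\theta)$ and satisfies Mikhlin's condition in the operator norm. By Mikhlin's theorem for Hilbert spaces \cite[Theorem 6.1.6]{BL}, it is bounded on $\rL^q(\R;\rL^2(d\theta))$. Finally, $\|F\|_{\rL^2(d\theta)}\leq C\|F\|_{\rL^q(d\theta)}$, and $\|F\|_{\rL^q(d\theta)}\leq C\|\partial_\theta F\|_{\rL^2(d\theta)}$ if $F$ has mean zero in $\theta$. Hence $\cT^{\pm1}-1$ is bounded on $\cL^\nu_q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BC}]
Set $S(t)=\cT^{-1}\cR_t\cT$. By Lemma~\ref{lem:T} this is a uniformly bounded, strongly continuous group on $\cL^\nu_q$.

Let $F$ be a finite sum of modes with coefficients in $C_c^\infty(0,\infty)$. Then $\cT F\in\cL^\nu_2\cap\cL^{\nu-\alpha}_2$. Hence $t\mapsto\cR_t\cT F$ is continuously differentiable in $\cL^{\nu-\alpha}_2$, with derivative $-r^{-\alpha}\partial_\theta\cR_t\cT F$. By \eqref{INTERTWINE}, the function $S(t)F$ solves \eqref{MODE} on each non-radial mode, and its radial part is constant. So $S(t)F$ solves \eqref{LINEAR}, and Duhamel's formula gives \eqref{DUHAMEL}.

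Such functions $F$ are dense in $\cL^\nu_q$. By Lemma~\ref{lem:BS}, both sides of \eqref{DUHAMEL} are continuous from $\cL^\nu_q$ to $\rL^q_{\mathrm{loc}}(\R^2\setminus\{0\})$. The identity therefore holds for all $F\in\cL^\nu_q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D.~Albritton, E.~Bru\'e, M.~Colombo, C.~De~Lellis, V.~Giri, M.~Janisch and H.~Kwon, \emph{Instability and Non-uniqueness for the 2D Euler Equations, after M.~Vishik}, Annals of Mathematics Studies, Princeton University Press, 2024.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BC1} T.~Binz and M.~P.~Coiculescu, \emph{Stability of the inviscid power-law vortex}, arXiv preprint, 2024.

\bibitem{BC2} T.~Binz and M.~P.~Coiculescu, \emph{The stability and uniqueness of the power-law vortex}, arXiv:2612.10078.

\bibitem{Ch} H.~Choi, \emph{Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity}, arXiv:2610.37653.

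\bibitem{Co} M.~P.~Coiculescu, \emph{Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Parts I and II}, arXiv:2610.30655 and arXiv:2611.10211.

\bibitem{CD} G.~Crippa and C.~De~Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DM} R.~J.~DiPerna and A.~J.~Majda, \emph{Concentrations in regularizations for 2-D incompressible flow}, Comm. Pure Appl. Math. 40 (1987), 301--345.

\bibitem{DEL} T.~D.~Drivas, T.~M.~Elgindi and J.~La, \emph{Propagation of singularities by Osgood vector fields and for 2D inviscid incompressible fluids}, Math. Ann. 387 (2023).

\bibitem{EJ} T.~M.~Elgindi and I.-J.~Jeong, \emph{Symmetries and critical phenomena in fluids}, Comm. Pure Appl. Math. 73 (2020), 257--316.

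\bibitem{F} K.~Fan, \emph{Fixed-point and minimax theorems in locally convex topological linear spaces}, Proc. Nat. Acad. Sci. U.S.A. 38 (1952), 121--126.

\bibitem{HQSZ} T.~Y.~Hou, X.~Qin, P.~Song and W.~Zhang, \emph{Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity}, arXiv:2610.40553.

\bibitem{LM} C.~Lacave and E.~Miot, \emph{Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex}, SIAM J. Math. Anal. 41 (2009), 1138--1163.

\bibitem{MP} C.~Marchioro and M.~Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.

\bibitem{Mey} D.~Meyer, \emph{A uniqueness theorem for the vortex-wave system with non-constant vorticity near the point vortex}, arXiv:2608.29721.

\bibitem{S} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

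\bibitem{V0} M.~Vishik, \emph{Incompressible flows of an ideal fluid with vorticity in borderline spaces of Besov type}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 769--812.

\bibitem{V} M.~Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II}, arXiv:1805.09426 and arXiv:1805.09440.

\bibitem{WP} Y.~H.~Wan and M.~Pulvirenti, \emph{Nonlinear stability of circular vortex patches}, Comm. Math. Phys. 99 (1985), 435--450.

\bibitem{Y1} V.~I.~Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\bibitem{Y2} V.~I.~Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. 2 (1995), 27--38.

\end{thebibliography}

\end{document}
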